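# The Kazhdan–Laumon algebra and braids and ties: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton-Ferguson's main theorem identifies two convolution algebras of sheaves on the basic affine space with Marin's algebra of braids and ties and its braid subalgebra. As printed, both parts are false in general, for example for $\mathrm{Spin}_{12}$, $E_7$ and $E_8$, because one family of relations is missing. We give a short, type-independent proof of the corrected theorem for every split simply connected group. It rests on one identity: a Fourier transform is an inverse Radon transform times a Gauss sum. We then show that the corrected theorem coincides with the printed one in every case where the printed one is true.

## 1. Introduction

### 1.1. The geometric algebras

Let $G$ be a split, semisimple, simply connected group over $\mathbb F_q$, of odd characteristic $p$. Fix a Borel subgroup $TU$ with $T$ a split maximal torus, and put $X=G/U$. Let $(W,S)$ be the Weyl group, with length function $l$.

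Let $R$ be the system of **coroots** $\alpha:\mathbb G_m\to T$, with simple coroots $\alpha_s$. Then $\Lambda=\mathbb ZR$ is the cocharacter lattice of $T$. Fix root homomorphisms $\rho_s:\mathrm{SL}_2\to G$ and put $n_s=\rho_s\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a reduced word $w=s_1\cdots s_m$, put $n_w=n_{s_1}\cdots n_{s_m}$; this depends only on $w$.

Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, a square root of $q$, and a nontrivial additive character $\psi$ of $\mathbb F_p$. Extend $\psi$ to finite extensions by the trace. Let $\mathcal K$ be the Grothendieck ring of mixed $\ell$-adic complexes on $X\times X$ under convolution. It is a $\mathbb Z[v^{\pm1}]$-algebra, with $v$ acting by the Tate twist $(\frac12)$. Put $u=v^2$.

The group $P_s'=U\rho_s(\mathrm{SL}_2)U$ has $\mathrm{SL}_2$ as its reductive quotient. Let $c_s:P'_s\to\mathbb A^1$ be the lower left matrix entry. We use two families of sheaves, extended by zero to $X\times X$:

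- The Kazhdan–Laumon sheaf $\overline{K(s)}$ is $\mathcal L_\psi(-c_s(g^{-1}g'))[2](1)$ on $\{(gU,g'U):g^{-1}g'\in P_s'\}$.
- For $\alpha\in R$, the sheaf $E(\alpha)$ is the constant sheaf on $\{(x,x\alpha(t)):x\in X,\ t\in\mathbb G_m\}$.

The sheaves $\overline{K(w)}$ are convolutions of the $\overline{K(s)}$. Let $\mathrm{KL}\subset\mathcal K\otimes_{\mathbb Z[v^{\pm1}]}\mathbb C(v)$ be the subalgebra generated by the $[\overline{K(s)}]$. Let $\widetilde{\mathrm{KL}}$ be generated by $\mathrm{KL}$ and the $[E(\alpha_s)]$. These are the algebras of [MF, §2.1], where they are realized interchangeably on $X\times X$, on $X$ and on $U\backslash G/U$.

### 1.2. Braids and ties

A subset $\Psi\subset R$ is a *closed subsystem* if $\Psi=-\Psi$ and $(\Psi+\Psi)\cap R\subset\Psi$. Equivalently, $\Psi=R\cap\mathbb Z\Psi$ [Bo, VI, §1.7]. In particular, $\Psi$ is stable under its own reflections.

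The algebra of braids and ties $\mathcal E$ was defined in type $A$ in [AJ], and in general in [Ma]. It is the $\mathbb C(v)$-algebra with generators $g_s$ for $s\in S$ and $e_\alpha=e_{-\alpha}$ for $\alpha\in R$. Writing $e_s=e_{\alpha_s}$, the relations are:

- **(R1)** The $e_\alpha$ are commuting idempotents.
- **(R2)** For $A\subset R$, the product $e_A=\prod_{\alpha\in A}e_\alpha$ depends only on the smallest closed subsystem containing $A$.
- **(R3)** $g_se_\alpha=e_{s\alpha}g_s$.
- **(R4)** The $g_s$ satisfy the braid relations.
- **(R5)** $g_s^2=1+(u-1)e_s(1+g_s)$.

This is [MF, Definition 2.5], with its two relations on products of ties combined in (R2). Conventions are discussed in §5.

Let $\mathcal C\subset\mathcal E$ be the subalgebra generated by the $g_s$. Let $g_w$ be the product of the $g_s$ along a reduced word for $w$.

### 1.3. Previous results

Kazhdan and Laumon [KL] proved the braid relations for the $\overline{K(s)}$ geometrically. Juyumaya [J] and Juyumaya–Kannan [JK] proved them case by case for the corresponding functions. Polishchuk [P] found a cubic relation and asked for a description of $\mathrm{KL}$. The answer given in [MF, Theorem 1.1] is that, for all $G$,

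$$\text{(a)}\quad\widetilde{\mathrm{KL}}\cong\mathcal E,\qquad\qquad\text{(b)}\quad\mathrm{KL}\cong\mathcal C .$$

The proof in [MF] is the only one I know of. It passes to traces of Frobenius and then quotes two substantial results:

1. the presentation of the Yokonuma–Hecke algebra in [JK], whose braid relations can also be deduced from [KL];
2. the assertion of [Ma] that $\mathcal E$ embeds generically in that algebra.

The embedding is a theorem in type $A$ [ER]. It is false in general; see §5.

### 1.4. What is new

For a character $\theta:\Lambda\to\mathbb C^\times$, the set $R_\theta=\{\alpha\in R:\theta(\alpha)=1\}$ is a closed subsystem. Call $\Psi$ *realizable* if $\Psi=R_\theta$ for some $\theta$ of finite order prime to $p$. For any symmetric subset $\Psi\subset R$, put

$$\epsilon_\Psi=\prod_{\alpha\in\Psi}e_\alpha\prod_{\alpha\in R\setminus\Psi}(1-e_\alpha).$$

Let $\mathcal E^\flat$ be the quotient of $\mathcal E$ by the relations

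- **(R6)** $\epsilon_\Psi=0$ for every closed subsystem $\Psi$ that is not realizable.

Let $\mathcal C^\flat\subset\mathcal E^\flat$ be the subalgebra generated by the $g_s$.

**Theorem A.** *For every $G$, the assignment*

$$g_s\mapsto-[\overline{K(s)}],\qquad e_\alpha\mapsto\frac{[E(\alpha)]}{u^{-1}-1}\tag{1}$$

*defines isomorphisms $\mathcal E^\flat\cong\widetilde{\mathrm{KL}}$ and $\mathcal C^\flat\cong\mathrm{KL}$. The elements $\epsilon_\Psi g_w$, with $\Psi$ realizable and $w\in W$, form a basis of $\mathcal E^\flat$.*

**Theorem B.** *The following are equivalent.*

- **(a)** $\widetilde{\mathrm{KL}}\cong\mathcal E$ *as $\mathbb C(v)$-algebras.*
- **(b)** $\mathrm{KL}\cong\mathcal C$ *as $\mathbb C(v)$-algebras.*
- **(c)** *Every closed subsystem of $R$ is realizable, so that (R6) is empty.*
- **(d)** *Every simple factor of $G$ is one of $\mathrm{SL}_n$, $\mathrm{Sp}_4$, $\mathrm{Sp}_6$, $\mathrm{Spin}_8$, $\mathrm{Spin}_{10}$ or, if $p\ne3$, $G_2$, $E_6$.*

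Thus the printed theorem cannot be proved for all $G$. Theorem A is that theorem whenever it is true, and determines both algebras in all remaining cases.

The whole proof of Theorem A is in §3. It keeps from [MF] the passage to traces, but uses neither quoted result, nor Marin's basis theorem for $\mathcal E$. One rank-one computation gives the braid relations, the quadratic relation and the triangularity needed for linear independence. Section 4 proves Theorem B and is not needed for Theorem A.

Normalizing Radon transforms by Gauss sums is a classical idea. See [BK] for local fields, and [MF, Proposition 4.1] for a related formula on monodromic sheaves. The $\epsilon_\Psi$ are the usual idempotents of a Möbius algebra [So].

## 2. Two standard facts

For $k\ge1$, write $Q=q^k$ and $F=\mathbb F_Q$.

**Sheaves and functions** [La, §1.1.1 and Théorème 1.1.2]. The trace of Frobenius is a ring homomorphism $\mathrm{tr}_k$ from $\mathcal K$ to the complex matrices indexed by $X(F)$. It sends $v$ to $q^{-k/2}$. If $\mathrm{tr}_k(x)=0$ for all $k$, then $x=0$.

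**Double cosets** [Y]. For $n\in N_G(T)(F)$, let $\tau_n$ be the matrix whose $(gU,g'U)$ entry is $1$ if $g^{-1}g'\in UnU$, and $0$ otherwise. Write $t$ for $\tau_t$ when $t\in T(F)$, and write $\tau_w$ for $\tau_{n_w}$. The matrices $t$ span a copy $H$ of the group algebra $\mathbb C[T(F)]$. By the Bruhat decomposition, the $\tau_w$ are left linearly independent over $H$. For $h\in H$ and any reduced word $w=s_1\cdots s_m$,

$$\tau_sh=s(h)\tau_s,\qquad \tau_w=\tau_{s_1}\cdots\tau_{s_m},\qquad \tau_s^2=Q\,\alpha_s(-1)+\tau_s\sum_{t\in F^\times}\alpha_s(t).\tag{2}$$

The last formula is a count in the plane. Each fibre of $X(F)\to (G/P_s')(F)$ is a copy of $F^2\setminus\{0\}$. On it, $\tau_s$ is the Radon transform given by the relation $\det(x,y)=-1$. The equations $\det(x,y)=\det(y,x')=-1$ have one solution $y$ if $x,x'$ are independent, $Q$ solutions if $x'=-x$, and none otherwise.

Recall also that, for a reduced word $w=s_1\cdots s_m$, the coroots $s_1\cdots s_{i-1}\alpha_{s_i}$ list the set $I(w)=\{\beta>0:w^{-1}\beta<0\}$ without repetition.

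## 3. Proof of Theorem A

### Step 1. A spanning set

Let $\mathcal A\subset\mathcal E$ be the subalgebra generated by the $e_\alpha$. By (R1), it is spanned by the $\epsilon_\Psi$. If $\Psi$ is not closed, (R2) gives $e_\Psi=e_\Psi e_\beta$ for some $\beta\notin\Psi$, so $\epsilon_\Psi=0$.

We have $g_s\mathcal A=\mathcal Ag_s$. Also, $g_sg_w$ equals either $g_{sw}$ or $g_{sw}+(u-1)e_s(g_{sw}+g_w)$. So $\sum_w\mathcal Ag_w$ is a left ideal containing $1$, and hence equals $\mathcal E$. Thus $\mathcal E$ is finite-dimensional, and $\mathcal E^\flat$ is spanned by the $\epsilon_\Psi g_w$ with $\Psi$ realizable.

Multiplying (R5) by $e_s$ and by $1-e_s$ shows that $(g_s^2-1)(g_s-u)=0$. So $g_s$ is invertible in $\mathcal C$. Since $e_{w\alpha_s}=g_we_sg_w^{-1}$, the $g_s$ and $e_s$ generate $\mathcal E$.

### Step 2. The factorization

The elements in (1) lie in $\mathcal K'=\mathcal K[(1-u)^{-1}]$. The maps $\mathrm{tr}_k$ extend to $\mathcal K'$ and remain jointly injective.

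Fix $k$. In this step all sums run over $F^\times$. By the definitions of the sheaves, the elements in (1) have traces

$$\mathbf e_\alpha=\frac1{Q-1}\sum_t\alpha(t),\qquad \mathbf g_s=-\frac1Q\Big(\sum_t\alpha_s(t)+\tau_s\sum_t\psi(t)\alpha_s(t)\Big).$$

Define the Gauss sum

$$\gamma_\alpha=-\sum_t\psi(-t)\,\alpha(t)\in H .$$

Abbreviate $\mathbf e=\mathbf e_\alpha$ and $z=\alpha(-1)$. Then $\mathbf e$ is idempotent, $z^2=1$, and $z\mathbf e=\gamma_\alpha\mathbf e=\mathbf e$. Moreover,

$$\gamma_\alpha\gamma_{-\alpha}=\sum_t\alpha(t)\sum_y\psi\big(-(1+t)y\big)=Qz-(Q-1)\mathbf e=\mathbf e+Qz(1-\mathbf e).\tag{3}$$

So $\gamma_\alpha$ is a unit of $H$.

Now take $\alpha=\alpha_s$. In this notation,

$$Q\,\mathbf g_s=\tau_sz\gamma_\alpha-(Q-1)\mathbf e,\qquad\tau_s^2=Qz+(Q-1)\tau_s\mathbf e.\tag{4}$$

Multiply the first equation on the left by $\tau_s$ and substitute the second. The terms $(Q-1)\tau_s\mathbf e$ cancel, leaving $\tau_s\mathbf g_s=\gamma_\alpha$. Hence $\tau_s$ is invertible and

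$$\boxed{\ \mathbf g_s=\tau_s^{-1}\gamma_{\alpha_s}\ }\tag{5}$$

### Step 3. The relations

We check (R1)–(R6) for the matrices $\mathbf g_s,\mathbf e_\alpha$, with $u=Q^{-1}$.

**(R3)** follows at once from (5) and (2).

**(R4).** Let $w=s_1\cdots s_m$ be reduced. Use (5) and move the Gauss sums to the right:

$$\mathbf g_{s_m}\cdots\mathbf g_{s_1}=\tau_w^{-1}\prod_{\beta\in I(w)}\gamma_\beta .$$

The right side depends only on $w$, which proves the braid relations.

**(R5).** The idempotent $\mathbf e=\mathbf e_{\alpha_s}$ commutes with $\tau_s$ and with $H$. On its kernel, (3)–(5) give

$$\mathbf g_s^2=\tau_s^{-2}\gamma_{-\alpha_s}\gamma_{\alpha_s}=(Qz)^{-1}Qz=1.$$

On its image, $\mathbf g_s=\tau_s^{-1}$ and $\tau_s^2=Q+(Q-1)\tau_s$. These give $\mathbf g_s^2=1+(Q^{-1}-1)(1+\mathbf g_s)$.

**(R1), (R2), (R6).** These are identities in $H$, so they can be checked on characters of $T(F)$. A generator of $F^\times$ identifies $T(F)$ with $\Lambda/(Q-1)\Lambda$. Its characters are then the $\theta:\Lambda\to\mathbb C^\times$ with $\theta^{Q-1}=1$.

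Such a $\theta$ sends $\mathbf e_\alpha$ to $1$ if $\alpha\in R_\theta$, and to $0$ otherwise. This gives (R1). It also gives (R2), because $R_\theta$ is closed. Finally, let $\boldsymbol\epsilon_\Psi\in H$ be the element corresponding to $\epsilon_\Psi$. Then

$$\boldsymbol\epsilon_\Psi\neq0\iff\Psi=R_\theta\ \text{ for some $\theta$ with }\theta^{Q-1}=1.\tag{6}$$

Since $Q-1$ is prime to $p$, this gives (R6).

The relations hold under every $\mathrm{tr}_k$, so they hold in $\mathcal K'$. Thus (1) defines a homomorphism on $\mathcal E^\flat$. By the last sentence of Step 1, its image is $\widetilde{\mathrm{KL}}$. It maps $\mathcal C^\flat$ onto $\mathrm{KL}$.

### Step 4. Linear independence

By (4), $\mathbf g_s\in H^\times\tau_s+H$. By (2) and induction on length,

$$\mathbf g_w\in H^\times\tau_w+\sum_{l(y)<l(w)}H\tau_y .$$

So the $\mathbf g_w$ are left linearly independent over $H$.

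Choose $N$ prime to $p$ such that every realizable $\Psi$ equals $R_\theta$ for some $\theta$ with $\theta^N=1$. Suppose that $N$ divides $q^k-1$. By (6), the $\boldsymbol\epsilon_\Psi$ with $\Psi$ realizable are then nonzero orthogonal idempotents. Hence the corresponding matrices $\boldsymbol\epsilon_\Psi\mathbf g_w$ are linearly independent over $\mathbb C$.

Suppose the images of the $\epsilon_\Psi g_w$ in $\widetilde{\mathrm{KL}}$ were dependent over $\mathbb C(v)$. They lie in $\mathcal K\otimes\mathbb Q(v)$, so they would be dependent over $\mathbb Q(v)$. Multiplying by a suitable nonzero polynomial gives a relation in $\mathcal K'$ with coefficients $c_{\Psi,w}\in\mathbb Z[v]$, not all zero.

Applying $\mathrm{tr}_k$ gives $c_{\Psi,w}(q^{-k/2})=0$ whenever $N$ divides $q^k-1$. There are infinitely many such $k$, so every $c_{\Psi,w}$ is zero, a contradiction.

The spanning set of Step 1 therefore maps to a linearly independent set. So it is a basis, and the map is injective. ∎

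## 4. Proof of Theorem B

Theorem A shows that (c) implies (a) and (b). It remains to prove that (c) is equivalent to (d), and that each of (a) and (b) implies (c).

### 4.1. (c) is equivalent to (d)

Closed subsystems and characters both decompose over the components of $R$, so we may assume $R$ irreducible. Since $R$ is the coroot system, (d) says that $R$ has type

$$A_n,\ B_2,\ B_3,\ D_4,\ D_5,\quad\text{or, if }p\ne3,\quad G_2,\ E_6.\tag{7}$$

**Suppose $R$ is in the list (7).** Let $\Psi$ be closed and put $R'=R\cap\mathbb Q\Psi$. Up to $W$-conjugacy, $R'$ is given by a subdiagram of the Dynkin diagram [Bo, VI, §1.7]. Hence

$$\Lambda/\mathbb Z\Psi\cong\mathbb Z^r\oplus\mathbb ZR'/\mathbb Z\Psi$$

for some $r$. Also, $R'$ has at most one component not of type $A$, and that component is again in (7).

We use the Borel–de Siebenthal theorem [BdS]. In an irreducible root system, every maximal proper closed subsystem of full rank is conjugate to one obtained by deleting a node from the extended Dynkin diagram. The coefficient $d$ of that node in the highest root is prime, and the resulting sublattice has index $d$.

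In type $A$ there are no such subsystems. For the other types in (7), they are as follows.

| Type | $d=2$ | $d=3$ |
|---|---|---|
| $B_2$ | $2A_1$ | none |
| $B_3$ | $3A_1$, $A_3$ | none |
| $D_4$ | $4A_1$ | none |
| $D_5$ | $A_3+2A_1$ | none |
| $G_2$ | $2A_1$ | $A_2$ |
| $E_6$ | $A_5+A_1$ | $3A_2$ |

Every entry has only components of type $A$, so it has no proper closed subsystem of full rank. Therefore $\Lambda/\mathbb Z\Psi\cong\mathbb Z^r\oplus\mathbb Z/d$, with $d\in\{1,2,3\}$ prime to $p$.

Since $\Psi=R\cap\mathbb Z\Psi$, the finitely many elements of $R\setminus\Psi$ are nonzero in this group. For sufficiently large distinct primes $p_1,\dots,p_r$, they remain nonzero in the quotient

$$\mathbb Z/p_1\oplus\dots\oplus\mathbb Z/p_r\oplus\mathbb Z/d.$$

This quotient is cyclic of order prime to $p$. A faithful character of it realizes $\Psi$.

**Suppose $R$ is not in the list (7).** If $p=3$ and $R$ has type $G_2$ or $E_6$, take the subsystem of index $3$ in the table. A character of order prime to $3$ that is trivial on this subsystem is trivial on $\Lambda$. So the subsystem is not realizable.

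In every other case, the Dynkin diagram has a subdiagram of type $C_3$, $B_4$ or $D_6$. In its standard coordinates $x_i$, make the following choices.

| Type | $\Psi$ | $\beta$ | $\beta'$ |
|---|---|---|---|
| $C_3$ | $\pm2x_1,\ \pm2x_2,\ \pm2x_3$ | $x_1-x_2$ | $x_2-x_3$ |
| $B_4$ | $\pm x_1\pm x_2,\ \pm x_3\pm x_4$ | $x_1$ | $x_3$ |
| $D_6$ | $\pm x_1\pm x_2,\ \pm x_3\pm x_4,\ \pm x_5\pm x_6$ | $x_1-x_3$ | $x_3-x_5$ |

No sum of two elements of $\Psi$ lies in $R$, so $\Psi$ is closed. The elements $\beta,\beta',\beta+\beta'$ lie in $R\setminus\Psi$, while $2\beta,2\beta'\in\mathbb Z\Psi$.

If $\theta$ is trivial on $\Psi$, then $\theta(\beta),\theta(\beta')\in\{\pm1\}$. So $\theta$ is trivial on at least one of $\beta,\beta',\beta+\beta'$. Hence $\Psi$ is not realizable.

### 4.2. (a) implies (c)

Let $M$ be the $\mathbb C(v)$-vector space with a basis $m_\Psi$ indexed by all closed subsystems. Write $1_\Psi$ for the indicator function of $\Psi$, and set

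$$e_\alpha m_\Psi=1_\Psi(\alpha)\,m_\Psi,\qquad g_sm_\Psi=u^{1_\Psi(\alpha_s)}\,m_{s\Psi}.$$

This defines an $\mathcal E$-module:

- Relations (R1)–(R3) are immediate.
- For reduced $w=s_1\cdots s_m$, we have $g_{s_m}\cdots g_{s_1}m_\Psi=u^{|\Psi\cap I(w)|}m_{w^{-1}\Psi}$. This gives (R4).
- If $\alpha_s\notin\Psi$, both sides of (R5) fix $m_\Psi$. If $\alpha_s\in\Psi$, then $s\Psi=\Psi$ and both sides multiply $m_\Psi$ by $u^2$.

Since $\epsilon_\Psi m_\Psi=m_\Psi$, we have $\epsilon_\Psi\ne0$ in $\mathcal E$ for every closed $\Psi$.

Let $\varphi:\mathcal E\to\widetilde{\mathrm{KL}}$ be the surjection given by (1). If a closed subsystem $\Psi$ is not realizable, then $\varphi(\epsilon_\Psi)=0$. So $\dim\widetilde{\mathrm{KL}}<\dim\mathcal E$, and (a) fails.

### 4.3. (b) implies (c)

We must show that a nonzero kernel of $\varphi$ meets $\mathcal C$ nontrivially. This takes two lemmas.

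**Lemma 1.** *The algebra $\mathrm{KL}$ is semisimple.*

*Proof.* We are in characteristic zero, so it suffices to treat the $\mathbb Q(v)$-algebra generated by the $[\overline{K(s)}]$. It is finite-dimensional by Theorem A.

Take an element of its radical. After scaling, it is the image of some $x\in\mathcal K$ written as a $\mathbb Z[v]$-combination of words in the generators. Let $x^*$ be the same combination of the reversed words.

The matrices $\mathbf g_s$ are Hermitian: on each plane of §2, their entries are $-Q^{-1}\psi(-\det(y,y'))$. Since $q^{-k/2}$ is real, $\mathrm{tr}_k(x^*)$ is the adjoint of $\mathrm{tr}_k(x)$.

The image of $x^*x$ lies in the radical. So $c\,(x^*x)^n=0$ in $\mathcal K$, for some $n\ge1$ and some nonzero $c\in\mathbb Z[v]$. A nilpotent Hermitian matrix is zero. Hence, whenever $c(q^{-k/2})\ne0$, we get $\mathrm{tr}_k(x^*x)=0$ and therefore $\mathrm{tr}_k(x)=0$.

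Thus $\mathrm{tr}_k(cx)=0$ for all $k$. So $cx=0$, and the radical is zero. ∎

**Lemma 2.** *Every $\mathcal C$-linear map $f$ from $M$ to an $\mathcal E$-module is $\mathcal E$-linear.*

*Proof.* Put $y_\Psi=f(m_\Psi)$. Since $\mathcal C$ and the $e_s$ generate $\mathcal E$, it suffices to show that $e_sy_\Psi=1_\Psi(\alpha_s)y_\Psi$.

If $\alpha_s\in\Psi$, then $g_sy_\Psi=uy_\Psi$. So (R5) gives $(u^2-1)y_\Psi=(u^2-1)e_sy_\Psi$, as required.

If $\alpha_s\notin\Psi$, then $g_s$ exchanges $y_\Psi$ and $y_{s\Psi}$. So (R5) gives

$$e_s(y_\Psi+y_{s\Psi})=0.\tag{8}$$

If $s\Psi=\Psi$, we are done. Otherwise choose $\beta\in\Psi\setminus s\Psi$, and write $\beta=w\alpha_{s'}$ with $s'\in S$. The element $b=g_wg_{s'}^2g_w^{-1}\in\mathcal C$ commutes with $e_s$ by (R3). It multiplies $m_\Psi$ by $u^2$ and fixes $m_{s\Psi}$. Applying $b-1$ to (8) gives $(u^2-1)e_sy_\Psi=0$. ∎

Now assume (b). By dimension, the surjection $\varphi:\mathcal C\to\mathrm{KL}$ is bijective. By Lemma 1, $\mathcal C$ is semisimple, so $M$ embeds in a free $\mathcal C$-module.

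Hence, for each closed $\Psi$, there is a $\mathcal C$-linear map $f:M\to\mathrm{KL}\subset\widetilde{\mathrm{KL}}$ with $f(m_\Psi)\ne0$. Regard $\widetilde{\mathrm{KL}}$ as an $\mathcal E$-module through $\varphi$. By Lemma 2,

$$0\ne f(m_\Psi)=f(\epsilon_\Psi m_\Psi)=\varphi(\epsilon_\Psi)f(m_\Psi).$$

So $\varphi(\epsilon_\Psi)\ne0$, and $\Psi$ is realizable. This proves (c) and completes the proof of Theorem B. ∎

## 5. Remarks

**The gap in the earlier proof.** The injectivity used in [MF, §3.4] comes from the end of [Ma, §2.1] (arXiv version). The argument there aims to distinguish the products $\mathbf e_\Psi$ from one another, and then concludes that they are linearly independent. Distinct idempotents need not be linearly independent. For the data in the second table of §4.1,

$$\mathbf e_\Psi(1-\mathbf e_\beta)(1-\mathbf e_{\beta'})(1-\mathbf e_{\beta+\beta'})=0$$

for every $F$. The corresponding element of $\mathcal E$ fixes $m_\Psi$, so it is nonzero.

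**Roots and coroots.** We take closures among coroots, as in [Ma, §2.1], whereas [MF, Definition 2.5] writes the root system $\Phi$. Coroots are needed for (1) to be well defined. For example, in $\mathrm{Sp}_4$ two orthogonal short roots have closure $\Phi$, yet a nontrivial quadratic character is trivial on both of their coroots.

The two readings give isomorphic pairs $\mathcal C\subset\mathcal E$ whenever $G$ has no factor of type $B_n$ or $C_n$ with $n\ge3$. In particular, the counterexamples $\mathrm{Spin}_{2n}$ for $n\ge6$, $E_7$ and $E_8$ hold under either reading.

**The parameter.** One may instead let $v^{-1}$ act by the twist $(\frac12)$. The elements $g_s^{-1},e_\alpha$ satisfy the same presentation with $u$ replaced by $u^{-1}$, and the $g_s^{-1}$ generate $\mathcal C$. So both theorems hold under that convention, with $g_s\mapsto-[\overline{K(s)}]^{-1}$ in (1).
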